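\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}[1]{\,\overline{#1}\,}
\newcommand{\bracket}[2]{\{#1,#2\}}
\newcommand{\double}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\triple}[3]{\{\!\!\{#1,#2,#3\}\!\!\}}

\begin{document}

\title{Poisson-Gerstenhaber brackets via convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem on Poisson and Gerstenhaber brackets in representation algebras by reading the cyclicity of a bilinear form on a coalgebra as a trace identity in the convolution algebra.
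\end{abstract}

\maketitle

\section{Introduction}

A double Poisson bracket in an associative algebra $A$ is a linear endomorphism $\double{-}{-}$ of $A\otimes A$ subject to non-commutative analogues of antisymmetry, the Leibniz rule, and the Jacobi identity. This notion is due to Van den Bergh \cite{VdB}, who proved that such a bracket makes the schemes of matrix representations of $A$ into Poisson schemes. Turaev \cite{Tu} replaced the matrices by an arbitrary coalgebra $M$. He associated with $A$ and $M$ a commutative {\it representation algebra} $A_M$, generated by symbols $a_\alpha$ with $a\in A$, $\alpha\in M$. He called a bilinear form $v$ on $M$ {\it cyclic} if the endomorphism $\widehat v$ of $M\otimes M$, given in Sweedler's notation by
$$\widehat v(\alpha\otimes\beta)=v(\alpha\otimes\beta^2)\,\beta^1\otimes\beta^3,$$
commutes with the flip. Our purpose is to give a simpler proof of his main result.

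\begin{theor}[Turaev]\label{intro}
Let $\double{-}{-}$ be a double Poisson bracket in an algebra $A$, and let $v$ be a cyclic bilinear form on a coalgebra $M$. Then $A_M$ carries a unique Poisson bracket $\bracket{-}{-}_v$ such that
$$\bracket{a_\alpha}{b_\beta}_v=v(\alpha\otimes\beta^2)\,\double{a}{b}'_{\beta^1}\,\double{a}{b}''_{\beta^3}$$
for all $a,b\in A$ and $\alpha,\beta\in M$, where $\double{a}{b}=\double{a}{b}'\otimes\double{a}{b}''$.
\end{theor}

We prove this in its general form \cite[Theorem 4.3]{Tu}, in which $A$ is graded and the brackets have any degree $n\in\ZZ$. The ground ring $\kk$ is an arbitrary commutative ring. We assume no unit in $A$, no counit in $M$, no finiteness or freeness of modules, and no non-degeneracy of $v$. The proof uses only the definitions, all of which are recalled below.

The idea is to compute in the algebra $H$ of linear maps $M\to\kk\oplus A_M$ under convolution. Each $a\in A$ gives an element $\beta\mapsto a_\beta$ of $H$, and each $\alpha\in M$ gives an element $\overline\alpha=v(\alpha\otimes-)$. The bracket then reads
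$$\bracket{a_\alpha}{b_\beta}_v=\big(\double{a}{b}'\ov\alpha\double{a}{b}''\big)(\beta),$$
and the cyclicity of $v$ reads, in the non-graded case,
$$(f\ov\alpha g)(\beta)=(g\ov\beta f)(\alpha)\quad\text{for all } f,g\in H.$$
The first formula respects the relations of $A_M$ because $H$ is associative. The second formula, which we call the {\it trace identity}, gives antisymmetry. Since $f$ may itself be a product, the same formula gives the threefold symmetry needed for the Jacobi identity.

The earlier proofs rest on a list of auxiliary identities for $\widehat v$. Turaev proves two identities relating $\widehat v$ to the comultiplication. He then matches twelve terms in pairs by means of four identities in $M^{\otimes3}$, which he deduces from two operator equations. Olshanski and Safonkin \cite[Section 2]{OS} give a more economical argument for the matrix coalgebra and non-graded $A$. Besides cyclicity, it needs three identities for $\widehat v$, which they check on a basis. In our proof there is no such list to verify, and the operator $\widehat v$ serves only to state the hypothesis.

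Several ingredients come from earlier work. The convolution algebra appears in \cite{Tu} in the universal property of $A_M$, though not in the construction of the bracket. Turning a double derivation into a derivation by inserting an element between its two factors is a known device, see \cite{Gi}. The expression of the Jacobi form as a difference of two tribrackets goes back to \cite[Proposition 7.5.2]{VdB}, and our final summation is arranged as in \cite[Section 2.2]{OS}. It parallels the passage from the associative to the classical Yang--Baxter equation \cite{Ag, Sc}. Lemmas~\ref{der} and~\ref{gen} are versions of standard facts about derivations, proved here for completeness. For related constructions of brackets, see \cite{Ar, MT1, MT2}.

Sections~\ref{sec-rep} and~\ref{sec-br} contain the definitions and these two lemmas. The theorem is proved in Section~\ref{sec-main}.

\section{Representation algebras and their derivations}\label{sec-rep}

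We recall the algebra $A_M$ and construct derivations of it by convolution.

\subsection{Conventions}
Modules and tensor products are taken over $\kk$, and gradings are by $\ZZ$. Algebras are associative and need not be unital. An element $x$ whose degree $|x|$ enters a formula is understood to be homogeneous. A graded algebra $B$ is {\it commutative} if $xy=(-1)^{|x||y|}yx$ for all $x,y\in B$.

A {\it derivation of degree $k$} from a graded algebra $B$ to a graded $B$-bimodule is a linear map $D$ which raises degrees by $k$ and satisfies
$$D(xy)=D(x)\,y+(-1)^{k|x|}x\,D(y).$$
It is determined by its values on generators of $B$. If $D,D':B\to B$ are derivations of degrees $k,l$, then $DD'-(-1)^{kl}D'D$ is a derivation of degree $k+l$. If $B$ is commutative and $x\in B$, then $xD$ is a derivation of degree $|x|+k$.

Throughout, $A$ is a graded algebra and $M$ is a coassociative coalgebra, not graded and not necessarily counital. We omit summation signs. Thus, an element of $A\otimes A$ is written $t=t'\otimes t''$, the coproduct of $\alpha\in M$ is $\alpha^1\otimes\alpha^2$, and its iterated coproduct is $\alpha^1\otimes\alpha^2\otimes\alpha^3$. We give $A\otimes A$ the total grading and the $A$-bimodule structure $b\,t\,c=bt'\otimes t''c$.

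\subsection{The algebras $A_M$ and $H$}\label{conv}
Let $T=\oplus_{m\geq1}(A\otimes M)^{\otimes m}$ be the tensor algebra, graded by $|a\otimes\alpha|=|a|$. The {\it representation algebra} $A_M$ is the quotient of $T$ by the two-sided ideal generated by the elements
\begin{equation}\label{rel}
xy-(-1)^{|x||y|}yx\qquad\text{and}\qquad bc\otimes\beta-(b\otimes\beta^1)(c\otimes\beta^2),
\end{equation}
where $x,y\in T$, $b,c\in A$, $\beta\in M$. The class of $a\otimes\alpha$ is denoted $a_\alpha$.

Adjoin to $A_M$ a unit of degree zero, and set
$$H=\bigoplus_{p\in\ZZ}\Hom_\kk\big(M,(\kk\oplus A_M)^p\big),\qquad (fg)(\alpha)=f(\alpha^1)\,g(\alpha^2).$$
This is an associative graded algebra containing $M^*=\Hom_\kk(M,\kk)$ in degree zero. By the second family of relations \eqref{rel}, the formula $\rho(a)(\alpha)=a_\alpha$ defines a homomorphism of graded algebras $\rho:A\to H$. This makes $H$ an $A$-bimodule, and in products of elements of $H$ we write $a$ for $\rho(a)$.

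A derivation $D$ of $A_M$ extends to $\kk\oplus A_M$ by $D(1)=0$. The map $f\mapsto D\circ f$ is then a derivation of $H$ of the same degree, and it annihilates $M^*$. We denote it again by $D$.

\begin{lemma}\label{der}
For any derivation $\delta:A\to A\otimes A$ of degree $k$ and any $\varphi\in M^*$, there is a derivation $D$ of $A_M$ of degree $k$ such that
$$D\rho(b)=\delta(b)'\,\varphi\,\delta(b)''\quad\text{for all } b\in A.$$
\end{lemma}

\begin{proof}
Since $H$ is associative, $t\mapsto t'\varphi\,t''$ is a bimodule map $A\otimes A\to H$. Its composition with $\delta$ is therefore a derivation $d:A\to H$. As $T$ is a tensor algebra, the linear map $b\otimes\beta\mapsto d(b)(\beta)$ extends to a derivation $T\to A_M$ of degree $k$. This derivation annihilates the first family in \eqref{rel} because $A_M$ is commutative. It annihilates the second family by the Leibniz rule for $d(bc)$, evaluated at $\beta$. Hence it descends to $A_M$.
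\end{proof}

\section{Biderivations and double brackets}\label{sec-br}

We recall the two kinds of brackets, with the sign conventions of \cite{Tu}. Fix $n\in\ZZ$ and set
$$|x|_n=|x|+n,\qquad s(x,y)=(-1)^{|x|_n|y|_n}.$$

\subsection{Gerstenhaber brackets}
An {\it $n$-graded biderivation} in a graded algebra $B$ is a bilinear map $\bracket{-}{-}:B\times B\to B$ with $\bracket{B^p}{B^q}\subset B^{p+q+n}$ which satisfies the Leibniz rules
\begin{align*}
\bracket{x}{yz}&=\bracket{x}{y}z+(-1)^{|x|_n|y|}y\bracket{x}{z},\\
\bracket{xy}{z}&=x\bracket{y}{z}+(-1)^{|y||z|_n}\bracket{x}{z}y
\end{align*}
and the antisymmetry $\bracket{x}{y}=-s(x,y)\bracket{y}{x}$. Its {\it Jacobi form} is
$$\{x,y,z\}=s(x,z)\bracket{x}{\bracket{y}{z}}+s(y,x)\bracket{y}{\bracket{z}{x}}+s(z,y)\bracket{z}{\bracket{x}{y}}.$$
When this form vanishes, the biderivation is an {\it $n$-graded Gerstenhaber bracket}.

\begin{lemma}\label{gen}
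Let $B$ be a commutative graded algebra generated by a family $(g_i)_i$ of homogeneous elements. Let $D_i$ be derivations of $B$ of degrees $|g_i|_n$ such that
$$D_i(g_j)=-s(g_i,g_j)\,D_j(g_i)\quad\text{for all } i,j.$$
Then $B$ has a unique $n$-graded biderivation with $\bracket{g_i}{g_j}=D_i(g_j)$ for all $i,j$. If its Jacobi form vanishes on all triples of generators, then it is a Gerstenhaber bracket.
\end{lemma}

\begin{proof}
For homogeneous $x\in B$, there is at most one derivation $D_x$ of degree $|x|_n$ such that $D_x(g_j)=-s(x,g_j)D_j(x)$ for all $j$. In each degree, this condition is linear in the pair $(x,D_x)$. By assumption, $D_{g_i}=D_i$ exists. If $D_x$ and $D_y$ exist, then so does $D_{xy}=xD_y+(-1)^{|x||y|}yD_x$, because
\begin{align*}
-s(xy,g_j)D_j(xy)&=xD_y(g_j)+(-1)^{|y||g_j|_n}D_x(g_j)\,y\\
&=xD_y(g_j)+(-1)^{|x||y|}yD_x(g_j).
\end{align*}
Thus $D_x$ always exists, and $\bracket{x}{y}=D_x(y)$ satisfies both Leibniz rules. So does the bracket $-s(x,y)\bracket{y}{x}$, with the two rules exchanged. These brackets agree on pairs of generators, and the Leibniz rules determine a bracket from its values on such pairs. This proves antisymmetry and uniqueness.

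By antisymmetry,
$$s(x,z)\{x,y,z\}=\big(D_xD_y-s(x,y)D_yD_x-D_{\bracket{x}{y}}\big)(z).$$
The operator on the right is a derivation. So, if $\{x,y,-\}$ vanishes on the generators, then it vanishes on $B$. The Jacobi form is cyclically invariant, and we apply this to each of its three arguments in turn.
\end{proof}

\subsection{Double Gerstenhaber brackets}
For $m\geq2$, let $P$ be the graded rotation of $A^{\otimes m}$, that is,
$$P(t\otimes a)=(-1)^{|t||a|}a\otimes t\quad\text{for } t\in A^{\otimes(m-1)},\ a\in A.$$
An {\it $n$-graded double bracket} in $A$ is a bilinear map $\double{-}{-}:A\times A\to A\otimes A$ such that $\double{a}{-}$ is a derivation of degree $|a|_n$ for each homogeneous $a$, and
\begin{equation}\label{skew}
P\double{a}{b}=-s(a,b)\double{b}{a}.
\end{equation}
(The definition in \cite{Tu} also lists a Leibniz rule in the first variable. It follows from these conditions, and we do not use it.)

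For $a\in A$, define $L_a:A^{\otimes2}\to A^{\otimes3}$ by $L_at=\double{a}{t'}\otimes t''$. The {\it tribracket} $\triple{a}{b}{c}\in A^{\otimes3}$ is defined by
\begin{equation}\label{tri}
\begin{split}
s(a,c)\triple{a}{b}{c}={}&s(a,c)\,L_a\double{b}{c}+s(b,a)\,PL_b\double{c}{a}\\
&+s(c,b)\,P^2L_c\double{a}{b}.
\end{split}
\end{equation}
When the tribracket vanishes, $\double{-}{-}$ is an {\it $n$-graded double Gerstenhaber bracket}. Poisson and double Poisson brackets are the special cases in which $n=0$ and the algebra lies in degree zero.

\section{Cyclic forms and the bracket in $A_M$}\label{sec-main}

We state the trace identity and deduce the theorem from it.

\subsection{The trace identity}
Fix a cyclic bilinear form $v:M\otimes M\to\kk$. Written out, cyclicity means that for all $\alpha,\beta\in M$,
\begin{equation}\label{cyc}
v(\alpha\otimes\beta^2)\,\beta^1\otimes\beta^3=v(\beta\otimes\alpha^2)\,\alpha^3\otimes\alpha^1.
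\end{equation}
Set $\overline\alpha=v(\alpha\otimes-)\in M^*\subset H$.

\begin{lemma}\label{trace}
For any homogeneous $f,g\in H$ and any $\alpha,\beta\in M$,
$$(f\ov\alpha g)(\beta)=(-1)^{|f||g|}(g\ov\beta f)(\alpha).$$
\end{lemma}

\begin{proof}
Apply the map $\xi\otimes\eta\mapsto f(\xi)g(\eta)=(-1)^{|f||g|}g(\eta)f(\xi)$ to \eqref{cyc}.
\end{proof}

We extend the notation $a_\alpha$ to tensors. For $t=a_1\otimes\cdots\otimes a_m$ with $m\geq2$, set
$$t_{\alpha_1,\dots,\alpha_m}=(a_1\ov{\alpha_1}a_2\cdots\ov{\alpha_{m-1}}a_m)(\alpha_m)\in A_M,$$
and extend linearly to all $t\in A^{\otimes m}$. Lemma~\ref{trace}, with $f=a_1\ov{\alpha_1}\cdots a_{m-1}$ and $g=a_m$, says that
\begin{equation}\label{rot}
t_{\alpha_1,\dots,\alpha_m}=(Pt)_{\alpha_m,\alpha_1,\dots,\alpha_{m-1}}.
\end{equation}

\subsection{The bracket $\bracket{-}{-}_v$}
We now construct the bracket and compute its Jacobi form.

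\begin{lemma}\label{bra}
For any $n$-graded double bracket in $A$, the algebra $A_M$ has a unique $n$-graded biderivation $\bracket{-}{-}_v$ such that for all $a,b\in A$ and $\alpha,\beta\in M$,
\begin{equation}\label{mainf}
\bracket{a_\alpha}{b_\beta}_v=\double{a}{b}_{\alpha,\beta}=v(\alpha\otimes\beta^2)\,\double{a}{b}'_{\beta^1}\,\double{a}{b}''_{\beta^3}.
\end{equation}
For homogeneous $a,b,c\in A$ and any $\alpha,\beta,\gamma\in M$, its Jacobi form satisfies
\begin{equation}\label{jac}
s(a,c)\{a_\alpha,b_\beta,c_\gamma\}_v=\triple{a}{b}{c}_{\alpha,\beta,\gamma}-s(b,c)\triple{a}{c}{b}_{\alpha,\gamma,\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The second equality in \eqref{mainf} is the definition of the product in $H$. For homogeneous $a\in A$ and $\alpha\in M$, Lemma~\ref{der} gives a derivation $D_{a,\alpha}$ of $A_M$ of degree $|a|_n$ such that
\begin{equation}\label{ham}
D_{a,\alpha}\rho(b)=\double{a}{b}'\ov\alpha\double{a}{b}''.
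\end{equation}
By \eqref{rot} and \eqref{skew},
$$D_{a,\alpha}(b_\beta)=\double{a}{b}_{\alpha,\beta}=(P\double{a}{b})_{\beta,\alpha}=-s(a,b)\,D_{b,\beta}(a_\alpha).$$
So the biderivation exists and is unique by Lemma~\ref{gen}.

To prove \eqref{jac}, set $D=D_{a,\alpha}=\bracket{a_\alpha}{-}_v$. Recall that $D$ acts on $H$ as a derivation annihilating $\overline\beta$. For $t=u\otimes w$ with homogeneous $u,w\in A$, we get
\begin{align*}
D(t_{\beta,\gamma})&=\big(D\rho(u)\ov\beta w\big)(\gamma)+(-1)^{|a|_n|u|}\big(u\ov\beta D\rho(w)\big)(\gamma)\\
&=\big(D\rho(u)\ov\beta w\big)(\gamma)+(-1)^{|u||w|}\big(D\rho(w)\ov\gamma u\big)(\beta)\\
&=(L_at)_{\alpha,\beta,\gamma}+(L_aPt)_{\alpha,\gamma,\beta},
\end{align*}
where the second equality is Lemma~\ref{trace} and the third is \eqref{ham}. By linearity, we may take $t=\double{b}{c}$. Then \eqref{skew} gives
\begin{equation}\label{two}
\bracket{a_\alpha}{\bracket{b_\beta}{c_\gamma}_v}_v=(L_a\double{b}{c})_{\alpha,\beta,\gamma}-s(b,c)\,(L_a\double{c}{b})_{\alpha,\gamma,\beta}.
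\end{equation}
Multiply \eqref{two} by $s(a,c)$ and sum over the cyclic permutations of the pairs $(a,\alpha)$, $(b,\beta)$, $(c,\gamma)$. The left-hand side becomes $\{a_\alpha,b_\beta,c_\gamma\}_v$. For $r\in A^{\otimes3}$, formula \eqref{rot} gives $r_{\beta,\gamma,\alpha}=(Pr)_{\alpha,\beta,\gamma}$ and $r_{\gamma,\alpha,\beta}=(P^2r)_{\alpha,\beta,\gamma}$. Hence, by \eqref{tri}, the first term on the right becomes
\begin{equation}\label{sum}
\sum_{\rm cyc}s(a,c)\,(L_a\double{b}{c})_{\alpha,\beta,\gamma}=s(a,c)\triple{a}{b}{c}_{\alpha,\beta,\gamma}.
\end{equation}
The sign $\sigma=s(a,b)s(b,c)s(a,c)$ is symmetric in $a,b,c$, so the second term becomes
$$-\sigma\sum_{\rm cyc}s(a,b)\,(L_a\double{c}{b})_{\alpha,\gamma,\beta}=-s(a,c)s(b,c)\triple{a}{c}{b}_{\alpha,\gamma,\beta},$$
by \eqref{sum} with $(b,\beta)$ and $(c,\gamma)$ exchanged. This proves \eqref{jac}.
\end{proof}

\begin{theor}[Turaev]\label{th-main}
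Let $\double{-}{-}$ be an $n$-graded double Gerstenhaber bracket in a graded algebra $A$, and let $v$ be a cyclic bilinear form on a coalgebra $M$. Then $A_M$ carries a unique $n$-graded Gerstenhaber bracket satisfying \eqref{mainf}.
\end{theor}

\begin{proof}
The tribracket is zero. By \eqref{jac}, the Jacobi form of the biderivation of Lemma~\ref{bra} vanishes on the generators of $A_M$. By Lemma~\ref{gen}, it vanishes identically.
\end{proof}

Theorem~\ref{intro} is the case $n=0$, $A=A^0$.

\subsection{Example}
The matrix case explains the name of the trace identity. Let $M=(\Mat_N(\kk))^*$, with the basis $(\tau_{ij})$ dual to the matrix units $(E_{ij})$, and let $v(\tau_{ij}\otimes\tau_{kl})=\delta_{il}\delta_{jk}$. Then $H=\Mat_N(\kk\oplus A_M)$ and $\overline{\tau_{ij}}=E_{ji}$, so that $f(\alpha)=\tr(f\,\overline\alpha)$ for all $f\in H$, $\alpha\in M$. Therefore
$$(a_1\otimes\cdots\otimes a_m)_{\alpha_1,\dots,\alpha_m}=\tr(a_1\ov{\alpha_1}\cdots a_m\ov{\alpha_m}),$$
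and \eqref{rot} is the cyclic invariance of the trace. Writing $a_{ij}$ for $a_{\tau_{ij}}$, we recover from \eqref{mainf} Van den Bergh's formula
$$\bracket{a_{ij}}{b_{kl}}_v=\big(\double{a}{b}'E_{ji}\double{a}{b}''\big)_{kl}=\double{a}{b}'_{kj}\,\double{a}{b}''_{il}.$$
For degenerate $v$, the value $f(\alpha)$ need not be a function of $f\,\overline\alpha$. There may then be no such trace, but Lemma~\ref{trace} still holds.

\subsection{Remarks}
1. Lemma~\ref{bra} makes no assumption on the tribracket. Formula \eqref{jac} is, in our notation, the formula for the Jacobi form in \cite[Lemma 4.2]{Tu}, which is used there to treat quasi-Poisson and equivariant brackets.

2. One can see what becomes of the auxiliary identities of \cite{Tu, OS}. The two identities relating $\widehat v$ to the comultiplication correspond to the equalities
$$u\ov\alpha(wc)=(u\ov\alpha w)\,c,\qquad (bu)\ov\alpha w=b\,(u\ov\alpha w)$$
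in $H$. The commutation of $(\widehat v\otimes\id_M)(\id_M\otimes\widehat v)$ with the rotation of $M^{\otimes3}$ corresponds to Lemma~\ref{trace} with $f=u\ov\gamma w$. The second operator equation of \cite{Tu} is needed neither here nor in \cite{OS}.

\begin{thebibliography}{9}

\bibitem{Ag} M. Aguiar,
\emph{On the associative analog of Lie bialgebras.}
J. Algebra 244 (2001), 492--532.

\bibitem{Ar} S. Arthamonov,
\emph{Modified double Poisson brackets.}
arXiv:1608.08287.

\bibitem{Gi} V. Ginzburg,
\emph{Double derivations and cyclic homology.}
arXiv:math/0505236.

\bibitem{MT1} G. Massuyeau, V. Turaev,
\emph{Brackets in the Pontryagin algebras of manifolds.}
arXiv:1308.5131.

\bibitem{MT2} G. Massuyeau, V. Turaev,
\emph{Brackets in representation algebras of Hopf algebras.}
J. Noncommut. Geom. 12 (2018), 577--636.

\bibitem{OS} G. Olshanski, N. Safonkin,
\emph{Double Poisson brackets and involutive representation spaces.}
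arXiv:2310.01086.

\bibitem{Sc} T. Schedler,
\emph{Poisson algebras and Yang-Baxter equations.}
arXiv:math/0612493.

\bibitem{Tu} V. Turaev,
\emph{Poisson-Gerstenhaber brackets in representation algebras.}
arXiv:1306.3859.

\bibitem{VdB} M. Van den Bergh,
\emph{Double Poisson algebras.}
Trans. Amer. Math. Soc. 360 (2008), no. 11, 5711--5769.

\end{thebibliography}

\end{document}
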